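\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[comma,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}[theorem]{Property}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title[Sharp bounds for Studentized U-statistics]{A second-order Stein bound for Studentized nonlinear statistics, with sharp rates for U-statistics of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Berry-Esseen bound for Studentized nonlinear statistics in which, after an explicit polynomial correction, small remainder terms enter quadratically. For a jackknife Studentized U-statistic with a kernel $h$ of degree $m$ and a first projection $g$ of unit variance, it gives the bound $C(\bE[|g|^3]+m^{-1/3}\bE[|h|^{5/3}])/\sqrt n$ with an absolute constant $C$. We treat every kernel moment of order between $4/3$ and $2$, and give matching lower bounds for all degrees and sample sizes. For a fixed degree we also find the optimal moment exponent for each higher Hoeffding component.
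\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X=(X_1,\dots,X_n)$ be a vector of independent observations, and let $\xi_i$ be a function of $X_i$ such that
\begin{equation}\label{assumptions}
\bE[\xi_i]=0\ \text{ for all } i\quad\text{and}\quad\sum_{i=1}^n\bE[\xi_i^2]=1 .
\end{equation}
With $W\equiv\sum_i\xi_i$, we study uniform Berry-Esseen (B-E) bounds for the \emph{Studentized nonlinear statistic}
\begin{equation}\label{sn_stat}
T_{SN}\equiv\frac{W+D_1}{(1+D_2+Q(D_3))^{1/2}} .
\end{equation}
The remainders $D_1,D_2,D_3$ are integrable functions of $X$. The first two are real, $D_3$ takes values in a Euclidean space of any dimension, and $Q$ is a quadratic form with $|Q(z)|\le|z|^2$. When the quantity under the root is not positive, the ratio is read as $0$ or $\pm\infty$ according to the sign of its numerator. For $D_3=0$ this is the class considered by \citet{SZZ} and \citet{LSZ}. We keep $D_3$ separate because variance estimators are sums of squares, and it costs fewer moments to measure a vector than its squared length.

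The main example is the jackknife Studentized U-statistic $T_n$. For a centered kernel $h$ of degree $m$ whose first projection $g$ has unit variance, \citet[Theorem 3.1]{LSZ} proved
\begin{equation}\label{LSZ_bound}
\sup_x|P(T_n\le x)-\Phi(x)|\le C\,\frac{\bE[|g|^3]+m(\bE[h^2]+\|g\|_3\|h\|_3)}{\sqrt n}.
\end{equation}
More is known for $m=2$. There \citet{BJZ} conjectured that a kernel moment of order $5/3$ suffices, as it does without Studentization, and \citet{JLWZ} recently proved this by Fourier methods. For $m\ge3$, the explicit bounds we know of in the literature \citep{LSZ,LS} use a third moment of the kernel.

This paper has two parts. We first prove a general bound for $T_{SN}$ by Stein's method. The linear effect of the remainders is extracted as a polynomial correction, and the error that is left is quadratic in them. We then apply it to U-statistics. One consequence is that $m(\bE[h^2]+\|g\|_3\|h\|_3)$ in \eqref{LSZ_bound} can be replaced by $m^{-1/3}\bE[|h|^{5/3}]$, where neither the moment exponent nor the power of $m$ can be lowered. Another is that, after a one-term correction, the variance of the kernel contributes only $\bE[h^2]/n$.

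{\bf \emph{Notation}}. $Z$ is a standard normal variable, with distribution function $\Phi$ and density $\phi$, and $H_j$ is the monic Hermite polynomial of degree $j$. We write $I(\cdot)$ for an indicator, $|\cdot|$ for a Euclidean norm or a cardinality, $\|\cdot\|_p$ for an $L^p$ norm, $p'=p/(p-1)$, $a\wedge b=\min(a,b)$ and $[k]=\{1,\dots,k\}$. The operator $\bE_A$ integrates out $X_A=(X_i)_{i\in A}$, and $\bE_i=\bE_{\{i\}}$. The letters $C,c,C_0,C_1$ denote positive absolute constants, and $C_r$ denotes a constant depending only on $r$. Except for $C_0$ and $C_1$, they may change between occurrences.

\section{A general Berry-Esseen bound for Studentized nonlinear statistics}\label{sec:general}

In this section we assume, in addition to \eqref{assumptions}, that
\begin{equation}\label{bounded}
|\xi_i|\le2\quad\text{for all } i .
\end{equation}
Unbounded summands are handled by censoring, as advocated by \citet{LSZ}; Section~\ref{sec:ustat} carries this out.

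Let $X'$ be an independent copy of $X$, with summands $\xi_i'$, and let $\bE'=\bE[\,\cdot\mid X]$. For $B\subset[n]$, let $X^B$ be $X$ with $X_i$ replaced by $X_i'$ for each $i\in B$. For a real or vector-valued statistic $G=G(X)$, define
\[
\nabla_AG\equiv\sum_{B\subset A}(-1)^{|B|}G(X^B),\qquad
\cN_s(G)\equiv\Big(\sum_{|A|\le s}|\nabla_AG|^2\Big)^{1/2},
\]
and $\nabla_i=\nabla_{\{i\}}$. Thus $\cN_s(G)$ measures $G$ together with its differences up to order $s$. Write $\xi=(\xi_1,\dots,\xi_n)$, $\xi_A=\prod_{i\in A}\xi_i$, and, for real $G$,
\[
\partial G\equiv\sum_{i=1}^n\bE_i[\xi_iG],\qquad c_j(G)\equiv\sum_{|A|=j}\bE[\xi_AG].
\]
The operator $\partial$ acts like a derivative in the direction of $W$; in particular $\partial W=1$. Finally, let
\begin{gather*}
\beta_3\equiv\sum_{i=1}^n\bE[|\xi_i|^3],\qquad \psi(t)\equiv\sqrt{1+t^2}-1,\\
\omega\equiv1+|W|+|\xi|+|\xi'|,\qquad w\equiv\exp(|W|+|\xi|^2+|\xi'|^2).
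\end{gather*}
For each $a\ge0$ we have $\omega^a\le C_aw$, and $\bE[w^a]\le C_a$ by \eqref{assumptions}, \eqref{bounded} and independence.

\begin{theorem}[Second-order B-E bound for Studentized nonlinear statistics]\label{thm:main}
Assume \eqref{assumptions} and \eqref{bounded}. Let $\bD=(D_1,D_2,D_3)$ and $L=D_1-WD_2/2$. For every integer $r\ge1$,
\begin{multline*}
\sup_{x\in\bR}\Big|P(T_{SN}\le x)-\Phi(x)+\phi(x)\sum_{j=0}^rc_j(L)H_j(x)\Big|\\
\le C_r\Big\{\beta_3+\bE\big[w\,\psi(\cN_{r+1}(\bD))\big]+\|\partial^{r+1}L\|_1\Big\}.
\end{multline*}
\end{theorem}

The last term vanishes if $L$ is a sum of functions of at most $r$ observations each. The bounds of \citet{CS}, \citet{SZZ} and \citet{LSZ} are linear in the numerator remainder, whereas $\psi$ is quadratic near zero and only linear at infinity. The price is that higher differences appear. For $D_2=D_3=0$, the correction is the adjusted normal approximation of \citet{AB} and \citet{BJZ}. For symmetric statistics of fixed order, its error was bounded by a multiple of $\beta_3+\mathrm{var}[D_1]$ in \citet[Theorem 1.1]{JLWZ}.

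The proof is in Appendix~\ref{app:main}. It draws on the concentration approach of \citet{CS}, on resampling differences as in \citet{Chatterjee}, and on iterating the Stein equation as in \citet{Barbour}. Products of two error terms are estimated with the following facts.

\begin{property}[Properties of $\psi$]\label{property:psi}\leavevmode
\begin{enumerate}
\item On $[0,\infty)$, $\psi$ is increasing, convex and $1$-Lipschitz, and $t\mapsto\psi(\sqrt t)$ is concave. Moreover, $(t^2\wedge t)/3\le\psi(t)\le t^2\wedge t$, and $\psi(at)\le a^2\psi(t)$ for $a\ge1$.
\item If $|Y_2|\le\omega^a$ for some $a\ge0$, then
\[
\|Y_1Y_2\|_1\le3\,\bE[\omega^{2a}\psi(|Y_1|)]+\bE[1\wedge Y_2^2].
\]
\end{enumerate}
\end{property}

Part (i) is elementary. For (ii), apply $st\le (s^2\wedge s)+t^2$, valid for $s\ge0$ and $0\le t\le1$, to $s=\omega^a|Y_1|$ and $t=1\wedge|Y_2|$.

\section{Uniform Berry-Esseen bounds for Studentized U-statistics}\label{sec:ustat}

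Now let $X_1,\dots,X_n$ be i.i.d., and let $h$ be an integrable symmetric kernel of degree $m$. Define
\[
U_n=\binom nm^{-1}\sum_{|J|=m}h(X_J),\qquad
q_i=\binom{n-1}{m-1}^{-1}\sum_{|J|=m,\ i\in J}h(X_J).
\]
The jackknife estimator \citep{Arvesen} and the Studentized U-statistic are
\[
s_n^2=\frac{n-1}{(n-m)^2}\sum_{i=1}^n(q_i-U_n)^2,\qquad T_n=\frac{\sqrt n\,U_n}{m\,s_n}.
\]
We omit the arguments of kernels inside moments. With $g(x)=\bE[h(x,X_2,\dots,X_m)]$, our standing assumptions are
\begin{equation}\label{standing}
\bE[h]=0,\qquad\bE[g^2]=1,\qquad 2\le m<n/2 .
\end{equation}
Hoeffding's decomposition reads $h(X_J)=\sum_{\emptyset\ne A\subset J}g_{|A|}(X_A)$, where $g_1=g$ and each $g_k$ is symmetric with mean zero in every argument. Put
\[
\beta\equiv\bE\Big[g^2\Big(1\wedge\frac{|g|}{\sqrt n}\Big)\Big],\qquad
\Gamma_p\equiv\Big(\frac mn\Big)^{3p/2-2}\,\frac{\bE[|h|^p]}{m^{p/2}} .
\]
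Note that $\beta\le n^{-\delta/2}\bE[|g|^{2+\delta}]$ for $0<\delta\le1$.

\begin{theorem}[B-E bounds with sharp dependence on the degree]\label{thm:U}
Assume \eqref{standing} and $\bE[|h|^p]<\infty$.
\begin{enumerate}
\item If $4/3\le p\le5/3$, then $\sup_x|P(T_n\le x)-\Phi(x)|\le C(\beta+\Gamma_p)$. In particular,
\begin{equation}\label{five_thirds}
\sup_{x\in\bR}|P(T_n\le x)-\Phi(x)|\le C\,\frac{\bE[|g|^3]+m^{-1/3}\bE[|h|^{5/3}]}{\sqrt n}.
\end{equation}
\item If $5/3\le p\le2$ and $\bE[|g|^3]<\infty$, then
\begin{equation}\label{corrected}
\sup_{x\in\bR}\big|P(T_n\le x)-\Phi(x)-\kappa(1+x^2)\phi(x)\big|\le C\Big(\frac{\bE[|g|^3]}{\sqrt n}+\Gamma_p\Big),
\end{equation}
where $\kappa\equiv\frac{m-1}{2\sqrt n}\,\bE[g(X_1)g(X_2)h(X_1,\dots,X_m)]$. At the endpoint, $\Gamma_2=\bE[h^2]/n$.
\end{enumerate}
\end{theorem}

If the constant may depend on $m$, the higher components need even less integrability.

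\begin{theorem}[B-E bound under minimal moments of the components]\label{thm:components}
Assume \eqref{standing}. Let $0<\delta\le1$ and $p_k=(2k+\delta)/(2k-1)$. Then
\[
\sup_{x\in\bR}|P(T_n\le x)-\Phi(x)|\le C_m\Big\{\beta+n^{-\delta/2}\sum_{k=2}^m\sup_{t>0}t^{p_k}P(|g_k|>t)\Big\}.
\]
\end{theorem}

Both results are optimal in the following sense; the proof is in Appendix~\ref{app:lower}.

\begin{theorem}[Lower bounds]\label{thm:lower}\leavevmode
\begin{enumerate}
\item Let $2\le m<n/2$, $4/3\le p\le2$, $M_1\ge2$ and $M_2\ge4$. There are a distribution and a kernel satisfying \eqref{standing}, $\bE[|g|^3]\le M_1$, $\bE[|h|^p]\le M_2m^{p/2}$ and $\kappa=0$, for which
\[
\sup_x|P(T_n\le x)-\Phi(x)|\ge c\min\Big\{1,\ \frac{M_1}{\sqrt n}+M_2\Big(\frac mn\Big)^{3p/2-2}\Big\}.
\]
\item Let $2\le k\le m$ and $0<\delta\le1$. There are a distribution and a centered kernel, not depending on $n$, such that $g(X_1)$ is standard normal, $g_j=0$ for $j\notin\{1,k\}$, $\bE[|g_k|^p]<\infty$ for all $1\le p<p_k$, and
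\[
\limsup_{n\to\infty}\ n^{\delta/2}\sup_x|P(T_n\le x)-\Phi(x)|=\infty .
\]
\end{enumerate}
\end{theorem}

Since $\bE[h^2]\ge m$, the kernel term in \eqref{five_thirds} is at most $\bE[h^2]/\sqrt m$. It is therefore smaller than the one in \eqref{LSZ_bound} by a factor of at least $m^{3/2}$. When $\bE[|g|^3]=O(1)$ and $\bE[h^2]=O(m)$, the bound \eqref{five_thirds} has order $\sqrt{m/n}$, while \eqref{LSZ_bound} can tend to zero only if $m=o(n^{1/4})$. For $m=2$, \eqref{five_thirds} is equivalent to Theorem 1.2 of \citet{JLWZ}, which sharpened the results of \citet{CV}, \citet{Helmers85}, \citet{WJZ} and \citet{BJZ}. \citet{JLWZ} also show that the exponent $5/3$ is optimal, using kernels that vary with $n$.

The correction in \eqref{corrected} is the interaction part of the usual Edgeworth term \citep{Helmers91}, but no non-lattice condition is needed here. For $p=2$, \eqref{corrected} is a Studentized, degree-free counterpart of the bound of \citet{AB}. The Cauchy-Schwarz inequality applied to $\bE[h\sum_{i<j\le m}g(X_i)g(X_j)]$ gives $|\kappa|\le\|h\|_2/\sqrt{2n}$. Hence the uncorrected error is at most $C(\bE[|g|^3]+\|h\|_2)/\sqrt n$ for every degree. For $m=2$ this is the bound displayed in \citet[Remark 4.1]{SZZ}, which \citet{LSZ} called into question.

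With $\delta=1$, Theorem~\ref{thm:components} gives the rate $n^{-1/2}$ under moments of order $3,5/3,7/5,\dots$ of $g_1,g_2,g_3,\dots$. Without Studentization these exponents are classical \citep{Friedrich,KB,BGZ,BG}, and the weak-moment form for $m=2$ is due to \citet{Borovskikh}.

We now prepare for the proofs. For $A\subset[n]$ with $|A|=k\le m$, let
\[
V_A=\frac{\sqrt n}{m}\,\pi_k\,g_k(X_A),\qquad \pi_k=\binom mk\Big/\binom nk .
\]
In particular $V_{\{i\}}=\xi_i^0\equiv g(X_i)/\sqrt n$. Define
\[
V^{(k)}=\sum_{|A|=k}V_A,\qquad \zeta^{(k)}=\sum_{|A|=k}V_A\mathbf 1_A,\qquad \cS_k=\Big(\sum_{|A|=k}V_A^2\Big)^{1/2},
\]
where $\mathbf 1_A\in\bR^n$ is the indicator vector of $A$. All quantities with $k>m$ are zero. A uniformly chosen $m$-set containing $i$ contains $A$ with probability $\frac nm\pi_k$ if $i\in A$, and with probability $\frac nm\pi_k\frac{m-k}{n-k}$ otherwise. Therefore
\[
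\frac{q_i}{\sqrt n}=\sum_{k=1}^m\Big(\frac{m-k}{n-k}V^{(k)}+\frac{n-m}{n-k}\zeta_i^{(k)}\Big).
\]
Let $\mathsf P$ be the orthogonal projection of $\bR^n$ that subtracts the average of the coordinates. Since $U_n$ is the average of the $q_i$, we obtain, with $\zeta\equiv\sum_{k\ge2}\frac{n-1}{n-k}\zeta^{(k)}$,
\begin{equation}\label{representation}
\frac{\sqrt n\,U_n}m=\sum_{i=1}^n\xi_i^0+\sum_{k\ge2}V^{(k)},\qquad
s_n^2=\frac n{n-1}\,|\mathsf P(\xi^0+\zeta)|^2 .
\end{equation}

The next two lemmas are proved in Appendix~\ref{app:square}. The first reduces the error in Theorem~\ref{thm:main} to square functions, and the second bounds these in terms of $h$.

\begin{lemma}[Weighted square function bound]\label{lem:weighted}
In the setting of Section~\ref{sec:general}, let $k\ge1$. For $|A|=k$, let $G_A$ be an integrable real function of $X_A$ with $\bE_iG_A=0$ for all $i\in A$, and let $v_A$ be a nonrandom vector with $|v_A|\le1$. Put $G=\sum_AG_Av_A$ and $\cS=(\sum_AG_A^2)^{1/2}$. Then for every $s$, and for both $\Psi=\psi$ and $\Psi(t)=t$,
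\[
\bE[w^2\,\Psi(\cN_s(G))]\le C^k\,\bE[\Psi(\cS)].
\]
\end{lemma}

\begin{lemma}[Degree-free moment bounds]\label{lem:moments}
Assume \eqref{standing}. Let $4/3\le p\le2$, $\bE[|h|^p]<\infty$ and $N=n/m$.
\begin{enumerate}
\item For $k\ge2$, $\|\cS_k\|_p\le C_1^kN^{-(k-2)/p'}\Gamma_p^{1/p}$.
\item $N^{-1/2}\wedge N^{2-3p/2}\le C(\beta+\Gamma_p)$.
\item For functions $u,v$ of one observation that are centered and in $L^{p'}$, let
\begin{gather*}
K(u,v)=\binom n2\bE[V_{\{1,2\}}u(X_1)v(X_2)],\\
\Lambda(u)=N^{1-p'/2}(n\bE[u^2])^{p'/2}+n\bE[|u|^{p'}].
\end{gather*}
Then $|K(u,v)|\le C(\Gamma_p+\Lambda(u)\Lambda(v))$.
\end{enumerate}
\end{lemma}

Both upper bounds come from one estimate. Let $\xi_{b,i}=\max(-1,\min(\xi_i^0,1))$ be the censored summands, and let
\[
\kappa_k\equiv\binom nk\bE[V_{[k]}\,\xi_{b,1}\cdots\xi_{b,k}].
\]

\begin{proposition}[B-E bound in terms of square functions]\label{prop:master}
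There is an absolute constant $C_0$ such that, under \eqref{standing} and $\beta\le1/10$, for every integer $r\ge2$,
\begin{multline*}
\sup_x\Big|P(T_n\le x)-\Phi(x)-\phi(x)\sum_{k=2}^r\kappa_k\big(xH_k'(x)-H_k(x)\big)\Big|\\
\le C_r\Big\{\beta+\sum_{k=2}^r\bE[\psi(\cS_k)]+\sum_{k>r}C_0^k\,\bE[\cS_k]\Big\}.
\end{multline*}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:master}]
Write $\varepsilon$ for the expression in braces. Implied constants depend only on $r$. Let $\mu=\bE[\xi_{b,1}]$ and $\sigma^2=n\,\mathrm{var}[\xi_{b,1}]$. Then $n|\mu|\le\beta$, $1-\beta-\beta^2\le\sigma^2\le1$ and $n\bE[|\xi_{b,1}|^3]\le\beta$. So the variables $\xi_i=(\xi_{b,i}-\mu)/\sigma$ satisfy \eqref{assumptions} and \eqref{bounded}, and
\[
n^{-1/2}\le\beta_3\le C\beta .
\]
Outside an event of probability at most $\beta$, we have $\xi_i^0=\sigma\xi_i+\mu$ for all $i$. There, by \eqref{representation}, $\sqrt{n/(n-1)}\,T_n$ equals the statistic \eqref{sn_stat} with
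\begin{gather*}
D_1=\frac1\sigma\Big(n\mu+\sum_{k\ge2}V^{(k)}\Big),\qquad
D_2=\Pi+\frac2\sigma\langle\xi,\zeta\rangle,\qquad \Pi\equiv|\xi|^2-1,\\
D_3=\Big(\frac\zeta\sigma,\ \frac{W+\sigma^{-1}\sum_i\zeta_i}{\sqrt n}\Big)\in\bR^n\times\bR,\qquad Q(z,t)=|z|^2-t^2 .
\end{gather*}
We apply Theorem~\ref{thm:main} with $r+1$ in place of $r$.

Write $\cN=\cN_{r+2}$ and $\cM_k=\cN(V^{(k)})+\cN(\zeta^{(k)})$. We have $\cN(W)+\cN(\xi)\le3\omega$ and $(n-1)/(n-k)\le2$, so Lemma~\ref{lem:calculus}(ii) gives
\[
\cN(\bD)\le C_r\,\omega\Big(\beta+\cN(\Pi)+\sum_{k\ge2}\cM_k\Big).
\]
Apply Lemma~\ref{lem:weighted} to $\Pi=\sum_i(\xi_i^2-\bE[\xi_i^2])$, to $V^{(k)}$ and to $\zeta^{(k)}/\sqrt k$. For a suitable $C_0$ it yields
\begin{equation}\label{three_bounds}
\bE[w^2\psi(\cN(\Pi))]+\sum_{k=2}^r\bE[w^2\psi(\cM_k)]+\sum_{k>r}\bE[w^2\cM_k]=O(\varepsilon).
\end{equation}
By Property~\ref{property:psi}(i), $\bE[w\psi(\cN(\bD))]=O(\varepsilon)$.

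Next,
\[
L=\frac{n\mu}\sigma-\frac{W\Pi}2+\frac1\sigma\sum_{k\ge2}L_k,\qquad
L_k=V^{(k)}-\frac{n-1}{n-k}\,W\langle\xi,\zeta^{(k)}\rangle .
\]
Since $\cN(L_k)\le C_r\omega^2\cM_k$, Lemma~\ref{lem:calculus}(iii) and \eqref{three_bounds} give
\[
\sum_{k>r}\big(|c_j(L_k)|+\|\partial^jL_k\|_1\big)=O(\varepsilon),\qquad 0\le j\le r+2 .
\]
The other terms of $L$ are sums of functions of at most $r+1$ observations. Hence $\|\partial^{r+2}L\|_1=O(\varepsilon)$.

It remains to compute the correction. We have $c_j(\Pi)=I(j=1)\sum_i\bE[\xi_i^3]$, so $c_j(W\Pi)=O(\varepsilon)$ by Lemma~\ref{lem:coefficients}(i). For $2\le k\le r$, we have $c_j(V^{(k)})=I(j=k)\sigma^{-k}\kappa_k$ and $\zeta_i^{(k)}=V^{(k)}-\bE_iV^{(k)}$. The two parts of Lemma~\ref{lem:coefficients} and \eqref{three_bounds} then give
\[
c_j\big(W\langle\xi,\zeta^{(k)}\rangle\big)=k\sigma^{-k}\kappa_k\{I(j=k)+(k-1)I(j=k-2)\}+O(\varepsilon).
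\]
Because $k\{H_k+(k-1)H_{k-2}\}=xH_k'$, the polynomial $\sum_{j\le r+1}c_j(L)H_j$ equals
\[
\sum_{k=2}^{r\wedge m}\sigma^{-k-1}\kappa_k\Big(H_k-\frac{n-1}{n-k}\,xH_k'\Big)
\]
up to $O(\varepsilon)$ in each coefficient. By Lemmas~\ref{lem:calculus}(iii) and~\ref{lem:weighted}, $|\kappa_k|\le C_r\bE[\cS_k]\le C_r(1+\varepsilon)$. Thus replacing $\sigma$, $(n-1)/(n-k)$ and the scale factor $\sqrt{n/(n-1)}$ by $1$ changes the approximation by $O((\beta+n^{-1})(1+\varepsilon))=O(\varepsilon)$, uniformly in $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Let $N=n/m$ and $\beta_*=\bE[|g|^3]/\sqrt n\ge\beta$. Define centered functions by $u_0(X_i)=\xi_i^0$ and $u_b(X_i)=\xi_{b,i}-\bE[\xi_{b,i}]$. Then $\kappa_2=K(u_b,u_b)$. In case (ii) we have $2\le p'\le5/2$ and $\kappa=K(u_0,u_0)$. H\"older's inequality gives $n\bE[|u_0|^{p'}]\le\beta_*^{p'-2}$, so by Lemma~\ref{lem:moments}(iii),
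\[
|\kappa|\le C(1+\beta_*+\Gamma_p).
\]
Consequently, (i) is trivial unless $\beta+\Gamma_p$ is smaller than an absolute constant of our choice, and likewise for (ii) and $\beta_*+\Gamma_p$. By Lemma~\ref{lem:moments}(ii), $N^{-1}\le C(\beta+\Gamma_p)$. We may therefore assume that $\beta\le1/10$ and $C_0C_1N^{-1/4}\le1/2$, and in case (ii) that $\beta_*\le1$.

By Lemma~\ref{lem:moments}(i) and Young's inequality, $\bE[\psi(\cS_2)]\le\bE[\cS_2^p]\le C\Gamma_p$ and
\[
\sum_{k\ge3}C_0^k\,\bE[\cS_k]\le CN^{-1/p'}\Gamma_p^{1/p}\le C(N^{-1}+\Gamma_p)\le C(\beta+\Gamma_p).
\]
Since $xH_2'-H_2=1+x^2$, Proposition~\ref{prop:master} with $r=2$ gives
\[
\sup_x|P(T_n\le x)-\Phi(x)-\kappa_2(1+x^2)\phi(x)|\le C(\beta+\Gamma_p).
\]

In case (i), $5/2\le p'\le4$. By the Cauchy-Schwarz inequality, $n\bE[|\xi_{b,1}|^{p'}]\le n\bE[|\xi_{b,1}|^{5/2}]\le\beta^{1/2}$, so $\Lambda(u_b)\le N^{-1/4}+C\beta^{1/2}$. Parts (iii) and (ii) of Lemma~\ref{lem:moments} give
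\[
|\kappa_2|\le C(\Gamma_p+N^{-1/2}+\beta)\le C(\beta+\Gamma_p),
\]
which proves (i).

In case (ii), $|\xi_1^0-\xi_{b,1}|\le|\xi_1^0|I(|\xi_1^0|>1)$ implies $\Lambda(u_0-u_b)\le C\beta_*$, while $\Lambda(u_0+u_b)\le C$. As $K$ is symmetric and bilinear,
\[
|\kappa-\kappa_2|=|K(u_0-u_b,u_0+u_b)|\le C(\beta_*+\Gamma_p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
We may assume $\beta\le1/10$. Fix $2\le k\le m$ and write $p=p_k$, so that $5/2\le p'\le2m$. Consider the measure $\nu=\binom nkP$. Since $|V_{[k]}|\le C_mn^{1/2-k}|g_k|$,
\[
\nu(|V_{[k]}|>t)\le\gamma t^{-p},\qquad\text{where }\gamma=C_mn^{-\delta/2}\sup_{s>0}s^pP(|g_k|>s).
\]
Subadditivity of $t\mapsto\psi(\sqrt t)$ gives $\bE[\psi(\cS_k)]\le\int\psi(|V_{[k]}|)\,d\nu\le C_m\gamma$. The tail bound also gives $\int_E|V_{[k]}|\,d\nu\le p'\gamma^{1/p}\nu(E)^{1/p'}$ for every event $E$.

Let $Y=|\xi_{b,1}\cdots\xi_{b,k}|\le1$. Then $\int Y^2d\nu\le1$ and $\int Y^3d\nu\le\beta^2$, so
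\[
\nu(Y>s)\le\beta s^{-5/2}\min(\sqrt s/\beta,\ \beta/\sqrt s).
\]
Using $s^{-5/(2p')}\le1/s$ on $(0,1]$, we get
\begin{align*}
|\kappa_k|&\le p'\gamma^{1/p}\int_0^1\nu(Y>s)^{1/p'}ds\\
&\le p'\gamma^{1/p}\beta^{1/p'}\int_0^\infty\min\Big(\frac{\sqrt s}\beta,\frac\beta{\sqrt s}\Big)^{1/p'}\frac{ds}s\le C_m(\gamma+\beta).
\end{align*}
Proposition~\ref{prop:master} with $r=m$ finishes the proof.
\end{proof}

\appendix

\section{Technical lemmas}\label{app:technical}

Appendices~\ref{app:technical}--\ref{app:main} use the setting of Section~\ref{sec:general}. Put
\[
a_i=|\xi_i|+|\xi_i'|,\qquad\rho=\Big(\sum_ia_i^4\Big)^{1/2},\qquad\Pi=|\xi|^2-1 .
\]
Then $\sum_ia_i^2\le\omega^2$, and
\begin{equation}\label{rho}
\max(\rho,|\Pi|)\le\omega^2,\qquad\bE[\rho^2]+\bE[\Pi^2]\le C\beta_3 .
\end{equation}

Let $f_x(s)=\Phi(s\wedge x)(1-\Phi(\max(s,x)))/\phi(s)$. With the left derivative at $s=x$, it solves the Stein equation
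\begin{equation}\label{stein}
f_x'(s)-sf_x(s)=I(s\le x)-\Phi(x).
\end{equation}
Let $\cB$ be the space of left-continuous functions of bounded variation on $\bR$, with $\|u\|_\cB$ equal to $\sup|u|$ plus the total variation of $u$. Each $u\in\cB$ has the form
\begin{equation}\label{BV}
u(s)=u(-\infty)+\int I(s>y)\,\mu_u(dy),\qquad|\mu_u|(\bR)\le\|u\|_\cB .
\end{equation}

\begin{lemma}[The Stein equation in $\cB$]\label{lem:stein}
We have $\|f_x\|_\cB+\|f_x'\|_\cB\le C$. For $u\in\cB$, the function $f=\cU u\equiv-\int f_y\,\mu_u(dy)$ satisfies $f'(s)-sf(s)=u(s)-\bE[u(Z)]$ and $\|f\|_\cB+\|f'\|_\cB\le C\|u\|_\cB$.
\end{lemma}

\begin{proof}
By \citet[Lemma 2.3]{CGS}, $0<f_x\le1$, $|f_x'|\le1$, and $sf_x(s)$ is increasing and bounded by $1$ in modulus. The function $f_x$ increases up to $x$ and decreases afterwards. With \eqref{stein}, this gives the first claim. Integrating against $\mu_u$ gives the second.
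\end{proof}

\begin{lemma}[Difference calculus]\label{lem:calculus}
Let $G$ be an integrable statistic, real except in (ii).
\begin{enumerate}
\item $\partial G=-\sum_i\bE'[\xi_i'\nabla_iG]$ and $\bE[WG]=\bE[\partial G]$. For a bounded statistic $F$,
\begin{align}
\bE[WFG]&=\bE[G\,\partial F]+\sum_i\bE[\xi_iF\,\nabla_iG]\label{parts1}\\
&=\bE[G\,\partial F]+\bE[F\,\partial G]+\sum_i\bE[\xi_i'\,\nabla_iF\,\nabla_iG].\label{parts2}
\end{align}
\item $\cN_s(FG)\le3^{s/2}\cN_s(F)\cN_s(G)$, where $FG$ is a product or an inner product.
\item $\bE[\partial^jG]=j!\,c_j(G)$ and $|\partial^jG|\le j!\,\bE'[\omega^j\cN_j(G)]$. If $b=(b_i)$, where $b_i\ge0$ is a function of $(X_i,X_i')$, then
\begin{equation}\label{directional}
\bE'\Big[\sum_ib_i|\nabla_i\partial^jG|\Big]\le(j+1)!\;\bE'\big[|b|\,\omega^j\cN_{j+1}(G)\big].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first two identities follow from the definition of $\partial$ and $\bE[\xi_i]=0$. Apply them to $FG$, and use
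\[
\nabla_i(FG)=G\nabla_iF+F(X^{\{i\}})\nabla_iG=G\nabla_iF+F\nabla_iG-\nabla_iF\,\nabla_iG .
\]
The last form gives \eqref{parts2}. The middle form gives \eqref{parts1} after exchanging $X_i$ and $X_i'$ in its second term.

(ii) Iterating the product rule gives
\[
\nabla_A(FG)=\sum_{B_1\cup B_2=A}(-1)^{|B_1\cap B_2|}\nabla_{B_1}F\,\nabla_{B_2}G .
\]
This sum has $3^{|A|}$ terms. Apply the Cauchy-Schwarz inequality and sum over $A$.

(iii) The variable $\bE_i[\xi_iG]$ does not depend on $X_i$, so repeated indices contribute nothing to $\partial^jG$. Thus
\begin{align*}
\partial^jG&=j!\sum_{|A|=j}\bE_A[\xi_AG]=(-1)^jj!\sum_{|A|=j}\bE'[\xi_A'\nabla_AG],\\
\nabla_i\partial^jG&=(-1)^jj!\sum_{|A|=j,\ i\notin A}\bE[\xi_A'\nabla_{A\cup\{i\}}G\mid X,X_i'].
\end{align*}
The claims follow from the Cauchy-Schwarz inequality and $\sum_{|A|=j}(\xi_A')^2\le\omega^{2j}$.
\end{proof}

\begin{lemma}[Rules for the coefficients]\label{lem:coefficients}
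Let $G$ be a real integrable statistic, $z=(G-\bE_iG)_{i\le n}$ and $c_{-1}=0$. With implied constants depending only on $j\ge0$,
\begin{enumerate}
\item $c_j(WG)=c_{j-1}(G)+(j+1)c_{j+1}(G)+O(\beta_3+\bE[w\psi(|G|)])$;
\item $c_j(\langle\xi,z\rangle)=(j+1)c_{j+1}(G)+O(\beta_3+\bE[w\psi(|z|)])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_j=\sum_{|A|=j}\xi_A$, and let $e_j^{(i)}$ be the same sum over sets avoiding $i$. Both are zero for $j<0$. By Newton's identities they are polynomials in the power sums of the $\xi_l$, and so are $O(\omega^j)$. From $e_j=e_j^{(i)}+\xi_ie_{j-1}^{(i)}$ and $\sum_i\xi_ie_j^{(i)}=(j+1)e_{j+1}$ we get
\[
We_j-(j+1)e_{j+1}-e_{j-1}=\Pi e_{j-1}-\sum_i\xi_i^3e_{j-2}^{(i)}=O\big(\omega^j(|\Pi|+\rho)\big).
\]
Multiply by $G$, and use Property~\ref{property:psi}(ii) and \eqref{rho}. This proves (i). Since $\bE[\xi_ie_j^{(i)}\bE_iG]=0$,
\[
c_j(\langle\xi,z\rangle)-(j+1)c_{j+1}(G)=\sum_i\bE[z_i\xi_i^2e_{j-1}^{(i)}]=O(\bE[\omega^j|z|\rho]),
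\]
and (ii) follows in the same way.
\end{proof}

\section{A concentration inequality and an approximate chain rule}\label{app:concentration}

\begin{lemma}[Concentration and chain rule]\label{lem:chain}
Let $\Delta$ be a bounded statistic and $S=W+\Delta$. Put $|\nabla\Delta|^2=\sum_i(\nabla_i\Delta)^2$ and $\lambda=\lambda(\Delta)=\bE[\omega^2\psi(|\nabla\Delta|)]$.
\begin{enumerate}
\item For $y\in\bR$ and $t\ge0$, $P(|S-y|\le t)\le C(t+\beta_3+\lambda)$.
\item If $f$ is absolutely continuous with $f'\in\cB$, then
\[
\|\partial(f(S))-f'(S)\,\partial S\|_1\le C\|f'\|_\cB(\beta_3+\lambda).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\eta_i=\xi_i-\xi_i'$, $d=2\beta_3$ and $\Sigma=\sum_i|\eta_i|(|\eta_i|\wedge d)$. The inequality $s\wedge d\ge s-s^2/(4d)$ gives $\bE[\Sigma]\ge2-8\beta_3/(4d)=1$. Also $\mathrm{var}[\Sigma]\le2d^2$. Let $f(s)$ be $s-y$ censored to $[-t-d,t+d]$.

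Call $i$ good if $|\nabla_i\Delta|\le|\eta_i|/2$, and bad otherwise. For good $i$, the difference $\nabla_iS$ has the sign of $\eta_i$ and modulus at least $|\eta_i|/2$. Hence
\[
\eta_i\nabla_if(S)\ge\tfrac12|\eta_i|(|\eta_i|\wedge d)\,I(|S-y|\le t).
\]
For bad $i$, the left side is at least $-3|\eta_i\nabla_i\Delta|$ and the right side is at most $|\eta_i\nabla_i\Delta|$. Moreover,
\[
\sum_{i\text{ bad}}|\eta_i\nabla_i\Delta|\le(2|\nabla\Delta|^2)\wedge(\omega|\nabla\Delta|)\le6\,\omega\,\psi(|\nabla\Delta|).
\]
By exchangeability, $\sum_i\bE[\eta_i\nabla_if(S)]=2\bE[Wf(S)]\le2(t+d)$. Summing over $i$ therefore gives
\[
P(|S-y|\le t)-\sqrt2\,d\le\bE[\Sigma\,I(|S-y|\le t)]\le4(t+d)+C\lambda .
\]

(ii) The error vanishes for linear $f$. By \eqref{BV} it then suffices to treat $f(s)=\max(s-y,0)$, with $f'(s)=I(s>y)$. For this function,
\[
|\nabla_if(S)-f'(S)\nabla_iS|\le|\nabla_iS|\,I(|S-y|\le|\nabla_iS|).
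\]
Multiply by $|\xi_i'|$, sum over $i$, and take expectations. The indices with $|\nabla_i\Delta|>a_i$ contribute at most $C\lambda$, as in (i). The others contribute at most $2\chi$, where
\[
\chi=\sum_i\bE[a_i^2I(|S-y|\le2a_i)].
\]

To bound $\chi$, take a further independent copy $X''$. Let $\Delta_i$ be $\Delta$ with $X_i$ replaced by $X_i''$, and let $S_i=W-\xi_i+\Delta_i$. Then $S_i$ is independent of $a_i$ and has the law of $W+(\Delta-\xi_i)$. Also $\lambda(\Delta-\xi_i)\le C(\lambda+\|\xi_i\|_2)$. If $|S-y|\le2a_i$ and $|\Delta-\Delta_i|\le a_i$, then $|S_i-y|\le4a_i$. So (i) yields
\[
\chi\le C\sum_i\bE\big[a_i^2(a_i+\|\xi_i\|_2+\beta_3+\lambda)\big]+\bE\Big[\Big(\sum_ia_i^2\Big)\wedge\sum_i(\Delta-\Delta_i)^2\Big].
\]
The first term is at most $C(\beta_3+\lambda)$. In the second, integrate out $X'$ by Jensen's inequality and then rename $X''$ as $X'$. This bounds it by $\bE[(2+2|\xi|^2)\wedge|\nabla\Delta|^2]\le C\lambda$.
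\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Let $\varepsilon=\beta_3+\bE[w\psi(\cN_{r+1}(\bD))]$. Implied constants depend only on $r$. Call a function $Y$ of $(X,X')$ \emph{small} if $\bE[\omega^a\psi(|Y|)]\le C_{r,a}\,\varepsilon$ for every $a\ge0$.

By Property~\ref{property:psi}(i), smallness is preserved by domination, by addition, and by multiplication by a power of $\omega$. It is also preserved by $\bE'$, because $\psi$ is convex and $\bE'[\omega^a]\le C_a(1+|W|+|\xi|)^a$. By Lemma~\ref{lem:calculus}, $\cN_{r+1}(L)$ is small, and so is $\partial^jL$ for $0\le j\le r+1$. Property~\ref{property:psi}(ii) gives the rule
\begin{equation}\label{rule}
Y_1\text{ small},\quad|Y_2|=O(\omega^2),\quad\bE[1\wedge Y_2^2]=O(\varepsilon)\quad\Longrightarrow\quad\|Y_1Y_2\|_1=O(\varepsilon).
\end{equation}
The third hypothesis holds if $Y_2$ is small, or if $\|Y_2\|_1=O(\varepsilon)$.

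\subsection{Linearizing the ratio}
For $d=(d_1,d_2,d_3)$, let $\bar d$ be its nearest point in the centered ball of radius $1/4$. Define
\[
F_2(d)=(1+\bar d_2+Q(\bar d_3))^{-1/2}-1,\qquad F_1(d)=\bar d_1(1+F_2(d)),
\]
and put $\Delta=F_1(\bD)+WF_2(\bD)$ and $S=W+\Delta$. Then $|\Delta|\le C\omega$, and
\[
P(T_{SN}\ne S)\le P(|\bD|>1/4)=O(\varepsilon).
\]
The functions $R_1(d)=F_1(d)-d_1$ and $R_2(d)=F_2(d)+d_2/2$ are Lipschitz. They have bounded second derivatives inside the ball, and they vanish at $0$ together with their gradients. These bounds do not depend on the dimension. Hence
\[
|R_l(d)-R_l(\tilde d)|\le C|d-\tilde d|\,\{1\wedge(|d|+|\tilde d|)\},\qquad l=1,2,
\]
and so $\cN_1(R_l(\bD))\le C\psi(\cN_1(\bD))$. Since $\Delta-L=R_1(\bD)+WR_2(\bD)$, we get $\cN_1(\Delta-L)\le C\omega\psi(\cN_1(\bD))$. Therefore $\cN_1(\Delta)$ and $\partial\Delta$ are small, and
\begin{equation}\label{linearization}
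\lambda(\Delta)+\|\Delta-L\|_1+\|\partial\Delta-\partial L\|_1+\bE[\Delta^2]=O(\varepsilon),
\end{equation}
where the last term is bounded by \eqref{rule}.

\subsection{Replacing $S$ by $W$}
Let $f=f_x$. By \eqref{stein}, Lemma~\ref{lem:calculus}(i), Lemma~\ref{lem:chain}(ii) and \eqref{linearization},
\begin{align*}
P(S\le x)-\Phi(x)&=\bE[f'(S)-\partial(f(S))-\Delta f(S)]\\
&=-\bE[f'(S)\,\partial\Delta]-\bE[\Delta f(S)]+O(\varepsilon)\\
&=-\bE[f'(S)\,\partial L]-\bE[f(W)L]+O(\varepsilon).
\end{align*}
As $f'$ has a jump, we cannot replace $f'(S)$ by $f'(W)$ using Taylor's formula. We integrate by parts once more instead.

Let $Y$ be $\partial L$ censored to $[-1,1]$. Then $Y$ is small and $\|\partial L-Y\|_1\le3\bE[\psi(|\partial L|)]=O(\varepsilon)$. Let $F=f(S)-f(W)$, so that $|F|\le|\Delta|$. Lemma~\ref{lem:chain}(ii), applied to $S$ and to $W$, gives
\[
\|\partial F-\{f'(S)-f'(W)\}-f'(S)\partial\Delta\|_1=O(\varepsilon).
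\]
Hence, by \eqref{parts1},
\[
\bE[Y\{f'(S)-f'(W)\}]=\bE[WFY]-\sum_i\bE[\xi_iF\nabla_iY]-\bE[Yf'(S)\partial\Delta]+O(\varepsilon).
\]
The first and third terms on the right are $O(\varepsilon)$ by \eqref{rule} with $Y_2=Y$. Censoring gives $|\nabla_iY|\le|\nabla_i\partial L|$. So by \eqref{directional} the second term is at most $2\bE[|\Delta|\,\omega^2\cN_2(L)]$ in modulus, which is $O(\varepsilon)$ by \eqref{rule} with $Y_2=\Delta$. We have shown that
\begin{equation}\label{linear_terms}
P(T_{SN}\le x)-\Phi(x)=-\bE[f_x'(W)\,\partial L+f_x(W)L]+O(\varepsilon).
\end{equation}

\subsection{Evaluating the linear terms}
Let $\|u\|_\cB\le1$, $f=\cU u$, and $G=\partial^jL$ with $0\le j\le r$. By Lemma~\ref{lem:stein} and \eqref{parts2},
\begin{multline*}
\bE[G\{u(W)-\bE[u(Z)]\}]=-\bE[f(W)\partial G]\\
+\bE[G\{f'(W)-\partial(f(W))\}]-\sum_i\bE[\xi_i'\,\nabla_if(W)\,\nabla_iG].
\end{multline*}
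The variable $f'(W)-\partial(f(W))$ is $O(\omega^2)$, and its $L^1$ norm is $O(\beta_3)$ by Lemma~\ref{lem:chain}(ii). So the second term on the right is $O(\varepsilon)$ by \eqref{rule}. By \eqref{directional} with $b_i=a_i^2$, the third term is $O(\bE[\rho\,\omega^j\cN_{j+1}(L)])$. This is $O(\varepsilon)$ by \eqref{rho} and \eqref{rule}. Thus
\begin{equation}\label{recursion}
\bE[u(W)\,\partial^jL]=j!\,c_j(L)\,\bE[u(Z)]-\bE[(\cU u)(W)\,\partial^{j+1}L]+O(\varepsilon).
\end{equation}

Let $\ell=\sum_{j\le r}c_j(L)H_j$, so that $\bE[\ell^{(j)}(Z)]=j!\,c_j(L)$ for $j\le r$. By Gaussian integration by parts, \eqref{recursion} holds without error when $W$ is replaced by $Z$ and the variables $\partial^jL$ by $\ell^{(j)}(Z)$. Also $\ell^{(r+1)}=0$. Downward induction from $j=r+1$ gives, for all $u\in\cB$,
\[
\big|\bE[u(W)\,\partial^jL]-\bE[u(Z)\ell^{(j)}(Z)]\big|\le C_r\|u\|_\cB\big(\varepsilon+\|\partial^{r+1}L\|_1\big).
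\]
Use this in \eqref{linear_terms} with $(u,j)=(f_x',1)$ and $(f_x,0)$. Finally, \eqref{stein} gives $f_x''=f_x+sf_x'-\delta_x$ as distributions, where $\delta_x$ is the point mass at $x$. Integrating $(f_x'\ell\phi)'$ over $\bR$ therefore shows that
\[
\bE[f_x'(Z)\ell'(Z)+f_x(Z)\ell(Z)]=\ell(x)\phi(x).
\]
This completes the proof. \qed

\section{Proof of Lemmas~\ref{lem:weighted} and~\ref{lem:moments}}\label{app:square}

Let $\epsilon_i$ be independent symmetric signs and $\epsilon_A=\prod_{i\in A}\epsilon_i$. For $Y=\sum_{|A|=k}\epsilon_Ay_A$ with nonrandom coefficients, the inequality of \citet{Bonami} and H\"older's inequality give
\begin{equation}\label{bonami}
\|Y\|_4\le3^{k/2}\|Y\|_2,\qquad\|Y\|_2\le3^k\|Y\|_1 .
\end{equation}
By Minkowski's inequality, the coefficients may be Euclidean vectors. We also use the inequality of \citet{Rosenthal}: for independent centered $Y_i$ and $2\le s\le4$,
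\begin{equation}\label{rosenthal}
\bE\Big[\Big|\sum_iY_i\Big|^s\Big]\le C\Big\{\Big(\sum_i\bE[Y_i^2]\Big)^{s/2}+\sum_i\bE[|Y_i|^s]\Big\}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:weighted}}
We begin with the standard randomization of degenerate sums \citep{dlPG}. Let $Y_i=(X_i,X_i')$. Then $\cN_s(G)=|\sum_A\cG_A|$, where
\[
\cG_A=\big((\nabla_BG_A)v_A\big)_{|B|\le s}.
\]
This is a function of $Y_A$ with mean zero in each $Y_i$, $i\in A$, and only its entries with $B\subset A$ can be nonzero. Let $Y^*$ be an independent copy of $Y$. Let $\tilde\cG_A$ be the alternating sum of $\cG_A$ over all replacements of some of its arguments $Y_i$ by $Y_i^*$. Then $\bE[\tilde\cG_A\mid Y]=\cG_A$, and exchanging $Y_i$ with $Y_i^*$ changes the sign of $\tilde\cG_A$ when $i\in A$.

There are now four copies $X^1,\dots,X^4$ of the data. For a choice of labels $\tau=(\tau_i)$, write $X^\tau=(X_i^{\tau_i})_i$. By the Cauchy-Schwarz inequality,
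\[
\tilde\cS^2\equiv\sum_A|\tilde\cG_A|^2\le8^k\,\Theta,\qquad\Theta\equiv\sum_A\ \sum_{\tau\in[4]^A}G_A(X^\tau)^2 .
\]
Exchange $Y_i$ and $Y_i^*$ when $\epsilon_i=-1$, and let $w_\epsilon$ be the resulting weight. This preserves $\tilde\cS$ and the joint law. Note that $\Psi(t)\le(1+t^2/\tilde\cS^2)\Psi(\tilde\cS)$ when $\tilde\cS>0$. Jensen's inequality, followed by the Cauchy-Schwarz inequality and \eqref{bonami} in $\epsilon$, gives
\begin{align*}
\bE[w^2\Psi(\cN_s(G))]&\le\bE\Big[w_\epsilon^2\,\Psi\Big(\Big|\sum_A\epsilon_A\tilde\cG_A\Big|\Big)\Big]\\
&\le(1+3^k)\,\bE\big[(\bE_\epsilon w_\epsilon^4)^{1/2}\,\Psi(\tilde\cS)\big]\le C^k\,\bE\big[w^4\,\Psi(\sqrt\Theta)\big].
\end{align*}
The last step uses $w_\epsilon\ge1$.

It remains to remove the weight and the extra copies. We have
\[
w^4\le\sum_\pm\prod_i\exp\{4(\pm\xi_i+\xi_i^2)\}\exp\{4(\xi_i')^2\}.
\]
Each factor is at most $b=e^{24}$ and has mean in $[1,1+C\bE[\xi_i^2]]$. So it suffices to bound $\bE[\Psi(\sqrt\Theta)]$ when the $X_i^l$ are independent with laws $P_i^l\le bP_i$, where $P_i$ is the law of $X_i$.

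Write $P_i=(4b)^{-1}\sum_{l=1}^4P_i^l+(1-1/b)P_i^0$ with a probability measure $P_i^0$. Independently, draw $X_i^0$ from $P_i^0$, and draw labels $\tau_i\in\{0,\dots,4\}$ with $P(\tau_i=l)=(4b)^{-1}$ for $l\ge1$. Then $X^\tau$ has the law of $X$. Let
\[
\Theta_\tau=\sum_AI(\tau_i\ne0\text{ for all }i\in A)\,G_A(X^\tau)^2 .
\]
We have $\Theta_\tau\le\cS(X^\tau)^2\wedge\Theta$ and $\bE_\tau[\Theta_\tau]=(4b)^{-k}\Theta$. Concavity of $t\mapsto\Psi(\sqrt t)$ gives $\Psi(\sqrt{\Theta_\tau})\ge(\Theta_\tau/\Theta)\Psi(\sqrt\Theta)$ when $\Theta>0$. Taking expectations, $\bE[\Psi(\sqrt\Theta)]\le(4b)^k\bE[\Psi(\cS)]$. \qed

\subsection{Proof of Lemma~\ref{lem:moments}}
We first show that, for $1\le k\le m$,
\begin{equation}\label{bourgain}
\Big\|\Big(\sum_{A\subset[m],\,|A|=k}g_k(X_A)^2\Big)^{1/2}\Big\|_p\le C^k\|h\|_p .
\end{equation}
Such bounds go back to \citet{Bourgain}; see also \citet{Kwapien}. We include the short tensorization argument, which is not new; compare \citet{RW}.

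For a function $F$ on any finite product of probability spaces, let $F_i=\bE[F\mid X_i]-\bE[F]$. Interpolation between $L^2$ and $L^\infty$ gives $\sum_i\|F_i\|_{p'}^{p'}\le C\|F\|_{p'}^{p'}$. By \eqref{rosenthal}, for any fixed signs, the self-adjoint map $F\mapsto\sum_i\epsilon_iF_i$ has norm at most $C$ on $L^{p'}$. By duality the same holds on $L^p$.

Color the elements of $[m]$ independently and uniformly with $k$ colors, and apply this map to $h$ in the variables of each color in turn. The result has $L^p$ norm at most $C^k\|h\|_p$. It equals the sum of $\epsilon_Ag_k(X_A)$ over the sets $A$ that contain each color exactly once. A given $k$-set has this property with probability $k!/k^k\ge e^{-k}$. Averaging over colorings gives $\|\sum_A\epsilon_Ag_k(X_A)\|_p\le C^k\|h\|_p$. Averaging over signs and using \eqref{bonami} proves \eqref{bourgain}.

\emph{Part (i).} Partition $[n]$ into at most $3kN$ blocks of size at most $\lfloor m/k\rfloor$. Every $k$-set lies in a union of $k$ blocks. There are at most $(3eN)^k$ such unions, each of size at most $m$. Subadditivity of $t^{p/2}$ and \eqref{bourgain} give
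\[
\|\cS_k\|_p\le\frac{\sqrt n}m\,\pi_k\,(3eN)^{k/p}\,C^k\|h\|_p .
\]
Now use $\pi_k\le N^{-k}$ and the identity
\begin{equation}\label{gamma_identity}
\Gamma_p^{1/p}=\frac{\sqrt n}m\,N^{-2/p'}\|h\|_p .
\end{equation}

\emph{Part (ii).} We may assume $\beta\le N^{-1/2}/2$. Let $Y=m^{-1}\sum_{i\le m}g(X_i)^2I(|g(X_i)|\le\sqrt m)$. Then $\bE[Y]\ge1-\sqrt N\beta\ge1/2$ and $\bE[Y^2]\le2$. The Paley-Zygmund inequality gives $P(Y\ge1/4)\ge1/32$. By \eqref{bourgain} with $k=1$, $\|h\|_p\ge c\sqrt m$. Hence $\Gamma_p\ge cN^{2-3p/2}$.

\emph{Part (iii).} Since $u$ and $v$ are centered,
\[
K(u,v)=\frac{\sqrt n}{2m}\,\bE\Big[h(X_{[m]})\sum_{1\le i\ne j\le m}u(X_i)v(X_j)\Big].
\]
The double sum is four times the average over $J\subset[m]$ of $\sum_{i\in J}u(X_i)\sum_{j\in[m]\setminus J}v(X_j)$. These two factors are independent. By \eqref{rosenthal}, their $L^{p'}$ norms are at most $C(\Lambda(u)/N)^{1/p'}$ and $C(\Lambda(v)/N)^{1/p'}$. H\"older's inequality and \eqref{gamma_identity} give
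\[
|K(u,v)|\le C\,\Gamma_p^{1/p}(\Lambda(u)\Lambda(v))^{1/p'},
\]
and Young's inequality finishes the proof. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Both parts add a rare interaction to a kernel. Fix $2\le k\le m<n/2$, and set
\[
x_k=\frac1{9\sqrt k},\qquad\alpha=P(|Z|\le x_k),\qquad b=\sqrt{20/\alpha}.
\]
Let $h^0$ be a centered kernel whose statistics satisfy $\bE[(\sqrt nU_n^0/m)^2]\le2$ and $\bE[(s_n^0)^2]\le2$. Attach to each observation an independent mark $\theta_i\in\{-1,0,1\}$ with $P(\theta_i=1)=P(\theta_i=-1)=t/(2n)$, where $0<t<1$. Put
\begin{equation}\label{perturbed}
h=h^0+\tau\sum_{A\subset[m],\,|A|=k}\theta_A,\qquad\theta_A=\prod_{i\in A}\theta_i,\qquad\tau=\frac{bm}{\sqrt n\,\pi_k}.
\end{equation}
We claim that there are $t_k,\iota_k\in(0,1)$, depending only on $k$, such that
\begin{equation}\label{loss}
P(|T_n|\le x_k)\le\max\{\alpha,P(|T_n^0|\le x_k)\}-\iota_kt^k\qquad\text{for }t\le t_k .
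\end{equation}

Let $R$ be the number of nonzero marks. If $R<k$, then $T_n=T_n^0$. If $R=k$, then \eqref{representation} shows that $\sqrt nU_n/m=\sqrt nU_n^0/m\pm b$ and $s_n\le s_n^0+3b\sqrt k$. In this case $|T_n|\ge1/(8\sqrt k)>x_k$, unless $|\sqrt nU_n^0/m|>b/2$ or $s_n^0>b$. These exceptions are independent of $R$ and have probability at most $10/b^2=\alpha/2$. Hence
\[
P(|T_n|\le x_k)\le\max\{\alpha,P(|T_n^0|\le x_k)\}-\frac\alpha2P(R=k)+P(R>k).
\]
Since $P(R=k)\ge(t/k)^k(1-t)$ and $P(R>k)\le t^{k+1}$, \eqref{loss} follows.

\subsection{Proof of part (i)}
It suffices to attain each of the two terms separately.

For the first, let $h=\sum_{i\le m}x_i$, where $X_1$ takes each of the values $\pm M_1$ with probability $1/(2M_1^2)$ and is zero otherwise. Then $\bE[|g|^3]=M_1$, $\bE[|h|^p]\le m^{p/2}$ and $\kappa=0$. By Fourier inversion,
\[
P(T_n=0)=\frac1{2\pi}\int_{-\pi}^\pi\Big(1-\frac{1-\cos s}{M_1^2}\Big)^nds\ge c\,(1\wedge M_1n^{-1/2}),
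\]
as one sees by keeping only $|s|\le1\wedge M_1n^{-1/2}$. The distance to $\Phi$ is at least half of this atom.

For the second, use \eqref{perturbed} with $k=2$, standard normal observations and $h^0=\sum_{i\le m}x_i$. Then $\bE[|g|^3]<2$ and $\kappa=0$. The statistic $T_n^0$ has Student's distribution, so by Jensen's inequality
\[
P(|T_n^0|\le x_2)=\bE[2\Phi(x_2s_n^0)-1]\le\alpha .
\]
With $N=n/m$ we have $\tau/\sqrt m\le2bN^{3/2}$. The sum $\sum_A\theta_A$ in \eqref{perturbed} is integer-valued. Its $p$th absolute moment is thus at most its second moment, which is at most $(t/N)^2$. Therefore
\[
m^{-p/2}\,\bE[|h|^p]\le2+8b^2N^{3p/2-2}t^2 .
\]
Choose $t^2=\min\{t_2^2,\ M_2N^{2-3p/2}/(16b^2)\}$. The right side is then at most $M_2$, and \eqref{loss} shows that the distance to $\Phi$ is at least $\iota_2t^2/2$.

\subsection{Proof of part (ii)}
Start from standard normal observations and $h^{(0)}=\sum_{i\le m}x_i$. Obtain $h^{(j)}$ from $h^{(j-1)}$ by \eqref{perturbed}, with new independent marks $\theta^{(j)}$, sample size $n=n_j$ and $t^k=n_j^{-\delta/2}\log n_j$. Call the resulting coefficient $\tau_j$.

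The kernel $h^{(j-1)}$ has all moments and a standard normal first projection. As $n\to\infty$, its normal approximation error is $O(n^{-1/2})$ by Theorem~\ref{thm:U}. The two second moments required above tend to $1$ by \eqref{representation}. So by \eqref{loss} we can choose $n_j\ge n_{j-1}^2$, starting from $n_0=2m$, so large that the statistic built from $h^{(j)}$ satisfies
\begin{equation}\label{stage}
P(|T_{n_j}^{(j)}|\le x_k)\le\alpha-\tfrac12\iota_k\,n_j^{-\delta/2}\log n_j .
\end{equation}

For $1\le p<p_k$,
\[
\bE\big[|\tau_j\theta_{[k]}^{(j)}|^p\big]\le C_m\,n_j^{(k-1/2)(p-p_k)}\log n_j .
\]
Hence $g_k=\sum_j\tau_j\theta_{[k]}^{(j)}$ converges in $L^p$, and $h=\lim_jh^{(j)}$ has the required components and moments. In a sample of size $n_j$, the probability that any mark of a later stage is nonzero is at most $n_j\sum_{l>j}1/n_l\le2/n_j$. Thus \eqref{stage} holds for the statistic built from $h$, up to an error of $2/n_j$. This proves (ii). \qed

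\end{document}
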